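\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{theorem}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
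\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Tensor powers and freeness]{Tensor powers and freeness \\ over singular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove analogues of Auslander's theorem on tensor powers for singular local rings of any dimension, with bounds that depend only on the ring. Let $R$ be an excellent local domain of dimension $d$ whose singular locus has dimension at most one. There is an integer $b$ such that $M^{\otimes n}$ has torsion for every nonfree maximal Cohen--Macaulay module $M$ and every $n\ge b$, and such that a module is free once its first $b$ tensor powers are $\lceil d/2\rceil$-th syzygies. The main theorem allows any singular locus. It implies that a bounded number of reflexive tensor powers forces freeness over every excellent normal local domain of dimension at most four. Its proof uses no rigidity of Tor.
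\end{abstract}

\maketitle

\section{Introduction}

A nonfree module over a regular local ring cannot have many torsion-free tensor powers. Auslander \cite{Au} and Lichtenbaum \cite{Li} showed that if $R$ is regular of dimension $d\ge1$ and $M$ is a finitely generated module with $M^{\otimes d}$ torsion-free, then $M$ is free. Over an arbitrary local domain the high tensor powers of a nonfree module still have torsion, but the exponent obtained in \cite{CIPW2} is the number of generators of the module. Celikbas, Iyengar, Piepmeyer and Wiegand asked whether the uniformity survives as well.

\begin{question}[see \cite{CIPW2}]\label{q:main}
Let $R$ be a local domain. Is there an integer $b$, depending only on $R$, such that $M^{\otimes n}$ has torsion for all nonfree finitely generated $R$-modules $M$ and all $n\ge b$?
\end{question}

Auslander's argument passes from good depth of a tensor product to vanishing of Tor, and then applies the depth formula. The first step rests on rigidity of Tor, and the extensions of his theorem that we know of follow the same route. For hypersurfaces, the rigidity theorems of Huneke and Wiegand \cite{HW} lead to the next result, which we quote in the corrected form \cite[Corollary B.3]{CIPW1}.

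\begin{theorem}[Miller \cite{Mi}]\label{thm:Miller}
Over a hypersurface of dimension $d$, a finitely generated module $M$ with rank is free as soon as $M^{\otimes n}$ is reflexive for one $n\ge\max\{2,d-1\}$.
\end{theorem}

Torsion-free powers over hypersurfaces are treated in \cite[Proposition 3.8]{CIPW1}, for modules on which Hochster's $\theta$-pairing is defined and vanishes. Criteria over more general rings, under additional homological hypotheses on the module, are in \cite[\S5]{ACS}.

We give a different method, which needs no rigidity and applies to every excellent local domain. Our main result is Theorem~\ref{thm:main}. Here are its principal consequences.

\begin{theorem}\label{thm:intro}
Let $R$ be an excellent local domain of dimension $d$, and let $s$ be the dimension of its singular locus. There is an integer $b$ such that the following hold for every nonfree finitely generated $R$-module $M$.
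\begin{enumerate}[\rm(i)]
\item If $s\le1$ and $M$ is maximal Cohen--Macaulay, then $M^{\otimes n}$ has torsion for all $n\ge b$.
\item If $s\le1$ and $\depth M\ge d-1$, then one of $M,M^{\otimes2},\dots,M^{\otimes b}$ has torsion.
\item If $\depth R\ge s$ and $t$ is a positive integer with $t\ge\max\{s,d/2\}$, then one of $M,M^{\otimes2},\dots,M^{\otimes b}$ is not a $t$-th syzygy.
\item If $R$ is normal and $d\le4$, then one of $M,M^{\otimes2},\dots,M^{\otimes b}$ is not reflexive.
\end{enumerate}
\end{theorem}

The ring need not be Cohen--Macaulay, and it need not contain a field. Part (i) answers Question~\ref{q:main} for maximal Cohen--Macaulay modules over excellent domains with an isolated singularity, in every dimension. Part (ii) covers all reflexive modules when $R$ is normal of dimension three. Part (iv) is a form of Theorem~\ref{thm:Miller} with no condition on the equations of the ring. We do not settle Question~\ref{q:main} for all modules; Remark~\ref{rem:limits} describes what is missing.

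The proof is organized around the ideal $I$ generated by the entries of a minimal presentation of $M$. Lemma~\ref{lem:summand} shows that $R/I$ is a direct summand of $M^{\otimes n}$ once $n$ reaches the number of generators of $I$, however large $M$ may be. The problem is then to control $I$. For this we ask only that the modules $\Tor_i^R(M,M^{\otimes j})$ be killed by one fixed ideal defining the singular locus. Unlike vanishing, this follows from syzygy conditions whatever the singularities are. Proposition~\ref{prop:entries} shows that it forces a fixed power of that ideal to lie in $I$.

In Section~\ref{sec:ci} we obtain explicit bounds and turn to complete intersections. The conjecture of Huneke, Jorgensen and Wiegand \cite{HJW}, as formulated in \cite[Conjecture 1.1]{CIPW1}, concerns tensor products that are $(c+1)$-st syzygies over a complete intersection of codimension $c$. Theorem~\ref{thm:ci} shows that this condition, imposed on an explicit number of tensor powers of a module with rank, forces freeness. We make no claim about arbitrary pairs of modules.

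\section{Preliminaries}\label{sec:prelims}

In what follows $(R,\fm,k)$ is a commutative noetherian local ring. Modules denoted $M$ or $N$ are finitely generated, and $\nu(M)$ is the least number of generators of $M$. We write $\Sing R$ for the set of primes $\fp$ such that $R_\fp$ is not regular; the empty set has dimension $-\infty$.

\begin{chunk}\label{ch:rank}\textbf{Rank and torsion.}
Let $\mathrm Q(R)$ be the total quotient ring of $R$. We say that $M$ \emph{has rank} if $\mathrm Q(R)\otimes_RM$ is free over $\mathrm Q(R)$. We say that $M$ is \emph{torsion-free} if it embeds naturally in $\mathrm Q(R)\otimes_RM$, and that it \emph{has torsion} otherwise. Clearing denominators shows that a torsion-free module with rank embeds in a free module.
\end{chunk}

\begin{chunk}\label{ch:syz}\textbf{Syzygies.}
The module $N$ is a \emph{$t$-th syzygy} if there is an exact sequence
\[
0\to N\to P_{t-1}\to\dots\to P_0\to N'\to0
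\]
with each $P_i$ finitely generated and free. Every module is a $0$-th syzygy. For a $t$-th syzygy one has $\depth N\ge\min\{t,\depth R\}$ and
\[
\Tor^R_i(M,N)\cong\Tor^R_{i+t}(M,N')\quad\text{for } i\ge1.
\]
Reflexive modules are second syzygies. Over a Gorenstein ring the $t$-th syzygies are the modules satisfying Serre's condition $(S_t)$; see \cite[2.6]{CIPW1}.
\end{chunk}

\begin{chunk}\label{ch:entries}\textbf{The ideal of entries.}
Choose a presentation
\[
G\xrightarrow{\ \varphi\ }F\xrightarrow{\ \pi\ }M\to0
\]
by finitely generated free modules, with $\varphi(G)\subseteq\fm F$. Let $I(M)\subseteq\fm$ be the ideal generated by the entries of a matrix of $\varphi$. For $M\ne0$ it is a Fitting ideal of $M$, so it does not depend on the choices. We record three properties.
\begin{enumerate}[\rm(i)]
\item $M$ is free if and only if $I(M)=0$. The module $M/I(M)M$ is always free over $R/I(M)$.
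\item If $S$ is a nonzero quotient of $R$, or $S=R_\fp$ for a prime $\fp\supseteq I(M)$, then $I(S\otimes_RM)=I(M)S$.
\item If $M$ has rank and is not free, then every tensor power of $K=\ker\pi$ is faithful, and $I(M)$ contains a non-zerodivisor.
\end{enumerate}
The first two are clear. For (iii), note that $K$ has rank and is a nonzero submodule of $F$, so its rank is positive. Its tensor powers then have positive rank and are faithful. As $K\subseteq I(M)F$, the annihilator of $I(M)$ is zero.
\end{chunk}

\begin{chunk}\label{ch:J}\textbf{A uniform annihilator of Tor.}
Let $R$ be complete and equidimensional, of dimension $d$. There is an ideal $J$ with $V(J)=\Sing R$ such that
\begin{equation}\label{eq:J}
J\cdot\Tor^R_i(M,L)=0\quad\text{for all } i>d-\depth M,
\end{equation}
for all finitely generated modules $M$ and all modules $L$. In particular this holds for all $i>d$. In Appendix~\ref{app} we deduce this statement from theorems of Iyengar and Takahashi \cite{IT1} and Dey, Lank and Takahashi \cite{DLT}.
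\end{chunk}

\begin{chunk}\label{ch:BS}\textbf{Integral closure.}
Let $\ol I$ denote the integral closure of an ideal $I$. If $N$ is faithful and $xN\subseteq IN$, then $x\in\ol I$; see \cite[Corollary 1.1.8]{HS}.

Huneke's uniform Brian\c con--Skoda theorem \cite[Theorem 4.13]{Hu} applies to every reduced excellent local ring. It provides an integer $h\ge0$ such that $\ol{I^n}\subseteq I^{n-h}$ for all ideals $I$ and all $n\ge h$. We use it in the form
\[
(\ol I)^{h+1}\subseteq\ol{I^{h+1}}\subseteq I\quad\text{for every ideal } I.
\]
\end{chunk}

\section{Main theorem}\label{sec:main}

We first show how the size of $I(M)$ governs the depth of the tensor powers of $M$. Then we bound $I(M)$ from below, and combine the two steps in Theorem~\ref{thm:main}.

\subsection*{\em Cyclic summands}
Torsion in tensor powers is produced in \cite{Au} and \cite{CIPW2} by antisymmetrizing elements of the module. We antisymmetrize the coefficient matrices of a presentation, so that the exponent depends on $I(M)$ alone.

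\begin{lemma}\label{lem:summand}
Let $M$ be a nonfree $R$-module and put $I=I(M)$. Then $R/I$ is a direct summand of $M^{\otimes n}$ for every $n\ge\nu(I)$.
\end{lemma}

\begin{proof}
Keep the notation of (\ref{ch:entries}), and let $x_1,\dots,x_r$ generate $I$ minimally. Write
\[
\varphi=x_1\varphi_1+\dots+x_r\varphi_r\quad\text{with }\varphi_j\in\Hom_R(G,F).
\]
Let $\ol\varphi_j$ be the class of $\varphi_j$ in $H=k\otimes_R\Hom_R(G,F)$. Consider the map
\[
\Hom_k(H,k)\to I/\fm I,\qquad\lambda\mapsto\textstyle\sum_j\lambda(\ol\varphi_j)x_j.
\]
It takes the coordinate functionals to the classes of the entries of $\varphi$, so it is surjective. Since $I/\fm I$ has dimension $r$, the vectors $\ol\varphi_1,\dots,\ol\varphi_r$ are linearly independent.

For $\psi_1,\dots,\psi_r\in\Hom_R(G,F)$ define
\[
\Delta(\psi_1,\dots,\psi_r)=\sum_{\sigma\in S_r}\sgn(\sigma)\,\psi_{\sigma(1)}\otimes\dots\otimes\psi_{\sigma(r)}\colon G^{\otimes r}\to F^{\otimes r}.
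\]
This is multilinear, and it vanishes when two arguments agree. Put $\delta=\Delta(\varphi_1,\dots,\varphi_r)$. Modulo $\fm$, the map $\delta$ is a signed sum of $r!$ linearly independent vectors of
\[
H^{\otimes r}\cong k\otimes_R\Hom_R(G^{\otimes r},F^{\otimes r}),
\]
and hence is nonzero. Choose $g\in G^{\otimes r}$ with $\delta(g)\notin\fm F^{\otimes r}$, and put $w=\pi^{\otimes r}\delta(g)$. Then $w\notin\fm M^{\otimes r}$, because $k\otimes_R\pi$ is bijective.

For each $j$ we have
\[
x_j\delta=\Delta(\varphi_1,\dots,\varphi_{j-1},\varphi,\varphi_{j+1},\dots,\varphi_r).
\]
Every term on the right has $\varphi$ as a tensor factor, and $\pi\varphi=0$. Thus $Iw=0$.

Now let $n\ge r$. Tensoring $w$ with $n-r$ elements of $M\setminus\fm M$ gives an element $w'$ of $M^{\otimes n}\setminus\fm M^{\otimes n}$ with $Iw'=0$. Its class is part of a basis of the free $R/I$-module $M^{\otimes n}/IM^{\otimes n}$. Therefore the map $R/I\to M^{\otimes n}$ sending $1$ to $w'$ splits.
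\end{proof}

There is no bound on the number of generators of ideals in a ring of dimension at least two. There is one in dimension at most one, and we reach that case by cutting with a regular sequence.

\begin{proposition}\label{prop:cut}
Let $\fa$ be an ideal with $s=\dim R/\fa\ge1$. Let $z_1,\dots,z_s\in\fm$ be a system of parameters of $R/\fa$, and put $\fq=\fa+(z_1,\dots,z_s)$. If $M$ is a nonfree module with $\fa\subseteq I(M)$ and $\dim R/I(M)<s$, then
\[
\depth M^{\otimes n}<s\quad\text{for all } n\ge\nu(\fa)+\length(R/\fq).
\]
\end{proposition}

\begin{proof}
Put $I=I(M)$ and $N=M^{\otimes n}$, and suppose that $\depth N\ge s$. For $i=1,\dots,s-1$ in turn, choose $y_i\in z_i+\fm\fq$ outside the associated primes of $N/(y_1,\dots,y_{i-1})N$ and outside the non-maximal minimal primes of $I+(y_1,\dots,y_{i-1})$. None of these finitely many primes is $\fm$, and $\fm\fq$ is $\fm$-primary, so the coset form of prime avoidance \cite[Theorem 124]{Ka} permits the choice.

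Put $\ul y=y_1,\dots,y_{s-1}$ and $R'=R/(\ul y)$. By construction $\ul y$ is $N$-regular, and
\begin{equation}\label{eq:cut}
\depth(R'\otimes_RN)\ge1\qquad\text{and}\qquad\dim R'/IR'=0.
\end{equation}
Also $\fq=\fa+(\ul y,z_s)$, by Nakayama's lemma.

Set $S=R'/\fa R'$ and $z=z_s$, so that $S/zS=R/\fq$. On finitely generated $S$-modules the function
\[
\chi(Z)=\length(Z/zZ)-\length(0:_Zz)
\]
is additive and nonnegative; see \cite[\S4.7]{BH}. Hence every ideal $\fb$ of $S$ satisfies
\begin{align*}
\nu(\fb)\le\length(\fb/z\fb)&=\chi(\fb)+\length(0:_\fb z)\\
&\le\chi(S)+\length(0:_Sz)=\length(R/\fq).
\end{align*}
Since $\fa\subseteq I$, it follows that $\nu(IR')\le\nu(\fa)+\nu(IS)\le n$.

The ideal $IR'$ is nonzero by \eqref{eq:cut}, so the $R'$-module $R'\otimes_RM$ is not free. Lemma~\ref{lem:summand} shows that $R'/IR'$ is a direct summand of $R'\otimes_RN$. This contradicts \eqref{eq:cut}.
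\end{proof}

\subsection*{\em A lower bound for the ideal of entries}
For high syzygies, annihilators of cohomology are known to bound the ideal of entries from below; this idea goes back to Wang \cite{Wa}. No such bound holds for all modules, since any finite list of elements of $\fm$ is the presentation matrix of some module. The next result obtains one from the Tor modules of $M$ against its own tensor powers.

\begin{proposition}\label{prop:entries}
Let $R$ be complete, reduced and equidimensional, of dimension $d$, and let $J$ be as in {\rm(\ref{ch:J})}. There is a positive integer $a$ with the following property. If $M$ is a nonfree module with rank such that
\begin{equation}\label{eq:hyp}
J\cdot\Tor^R_i(M,M^{\otimes j})=0\quad\text{for } 1\le i\le d+1\text{ and } 1\le j\le d,
\end{equation}
then $J^a\subseteq I(M)$.
\end{proposition}

\begin{proof}
Let $P$ be a minimal free resolution of $M$, and put $I=I(M)$ and $K=\ker(P_0\to M)$. Write $P^{\otimes j}$ for the $j$-fold tensor product of complexes, so that $\HH_0(P^{\otimes j})=M^{\otimes j}$. Define integers by
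\[
a_1=0\qquad\text{and}\qquad a_{j+1}=(d+1)a_j+1.
\]

\smallskip\noindent
{\sc Claim:} $J^{a_j}\HH_q(P^{\otimes j})=0$ for $1\le q\le d+1$ and $1\le j\le d+1$.
\smallskip

For $j=1$ these homology modules vanish. Assume the claim for some $j\le d$, and consider the spectral sequence
\[
E^2_{p,q}=\Tor^R_p\bigl(M,\HH_q(P^{\otimes j})\bigr)\Longrightarrow\HH_{p+q}(P^{\otimes(j+1)}).
\]
Fix a total degree between $1$ and $d+1$. The term with $q=0$ is killed by $J$, by \eqref{eq:hyp}. There are at most $d+1$ other terms, and each is killed by $J^{a_j}$. So $J^{a_{j+1}}$ kills the abutment in that degree, and the claim follows.

Next put $X=P^{\otimes(d+1)}$, and use the spectral sequence
\[
E^2_{p,q}=\Tor^R_p\bigl(\HH_q(X),R/I\bigr)\Longrightarrow\HH_{p+q}(X/IX)
\]
in total degree $d+1$. The term $E^2_{d+1,0}$ is killed by $J$, by \eqref{eq:J}, and the claim applies to the other $d+1$ terms. Hence
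\begin{equation}\label{eq:kill}
J^{a_{d+2}}\cdot\HH_{d+1}(X/IX)=0.
\end{equation}

On the other hand, the differential $P_1\to P_0$ vanishes modulo $I$. The complex $P/IP$ is therefore the direct sum of $P_0/IP_0$ and a complex $C$ concentrated in degrees $\ge1$, with $\HH_1(C)=K/IK$. Thus $C^{\otimes(d+1)}$ is a direct summand of $X/IX$. It is concentrated in degrees $\ge d+1$, and right exactness of tensor products gives
\[
\HH_{d+1}(C^{\otimes(d+1)})\cong(K/IK)^{\otimes(d+1)}\cong K^{\otimes(d+1)}/IK^{\otimes(d+1)}.
\]
Now \eqref{eq:kill} yields $J^{a_{d+2}}K^{\otimes(d+1)}\subseteq IK^{\otimes(d+1)}$. The module $K^{\otimes(d+1)}$ is faithful by (\ref{ch:entries})(iii), so $J^{a_{d+2}}\subseteq\ol I$. With $h$ as in (\ref{ch:BS}), the integer $a=(h+1)a_{d+2}$ has the required property.
\end{proof}

\subsection*{\em The freeness criterion}
We can now prove the main result.

\begin{theorem}\label{thm:main}
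Let $R$ be an excellent, reduced, equidimensional local ring of dimension $d$, and put $s=\dim\Sing R$. There is an integer $b$, depending only on $R$, with the following property. Let $M$ be a finitely generated module with rank that satisfies at least one of these conditions:
\begin{enumerate}[\rm(a)]
\item $M^{\otimes j}$ is a $\lceil d/2\rceil$-th syzygy for $1\le j\le d$.
\item For some $t\ge0$ with $\depth M\ge d-t$, the module $M^{\otimes j}$ is a $t$-th syzygy for $1\le j\le d$.
\item $\Tor^R_i(M,M^{\otimes j})=0$ for $1\le i\le d+1$ and $1\le j\le d$.
\end{enumerate}
If, for some $n\ge b$, the module $M^{\otimes n}$ is torsion-free and has depth at least $s$, then $M$ is free.
\end{theorem}

\begin{proof}
By excellence, the completion $\widehat R$ is reduced and equidimensional, and its singular locus has dimension $s$. Rank, depth, syzygy conditions and vanishing of Tor are preserved by completion. So is torsion-freeness of $M^{\otimes n}$, since this module embeds in a free module; see (\ref{ch:rank}). Freeness descends, so we may assume that $R$ is complete.

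Take $J$ as in (\ref{ch:J}) and $a$ as in Proposition~\ref{prop:entries}, and put $\fa=J^a$. Then $V(\fa)=\Sing R$. If $R$ is regular, put $b=1$. Otherwise let $\fp_1,\dots,\fp_u$ be the primes $\fp\supseteq\fa$ with $\dim R/\fp=s$. They are minimal over $\fa$, so we can choose $b$ with
\[
b\ge\nu(\fa)+\length(R_{\fp_i}/\fa R_{\fp_i})\quad\text{for } i=1,\dots,u.
\]
If $s\ge1$, fix an ideal $\fq$ as in Proposition~\ref{prop:cut}, and require also that $b\ge\nu(\fa)+\length(R/\fq)$. None of these choices involves $M$.

Let $M$ and $n$ be as in the statement, and suppose that $M$ is not free. We check \eqref{eq:hyp}. In case (c) there is nothing to do. In case (b), by (\ref{ch:syz}), there is a module $N'$ with
\[
\Tor^R_i(M,M^{\otimes j})\cong\Tor^R_{i+t}(M,N'),
\]
and $i+t>d-\depth M$. In case (a), put $t=\lceil d/2\rceil$. Both $M$ and $M^{\otimes j}$ are $t$-th syzygies, so there are modules $M'$ and $N'$ with
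\[
\Tor^R_i(M,M^{\otimes j})\cong\Tor^R_{i+2t}(M',N'),
\]
and $i+2t>d$. In both cases \eqref{eq:J} gives \eqref{eq:hyp}.

Proposition~\ref{prop:entries} now shows that $\fa\subseteq I$, where $I=I(M)\subseteq\fm$. In particular $R$ is not regular.

Suppose that $I\subseteq\fp$ for some $\fp\in\{\fp_1,\dots,\fp_u\}$. Then
\[
\nu(IR_\fp)\le\nu(\fa)+\length(R_\fp/\fa R_\fp)\le n.
\]
By (\ref{ch:entries}), the ideal $I$ contains a non-zerodivisor $x$, and $I(M_\fp)=IR_\fp\ne0$. By Lemma~\ref{lem:summand}, the nonzero module $R_\fp/IR_\fp$ is a direct summand of $(M^{\otimes n})_\fp$. This is impossible, since $x$ kills the former and acts injectively on the latter.

Thus $I$ lies in none of the $\fp_i$. This forces $s\ge1$, since $\fp_1=\fm$ when $s=0$, and it gives $\dim R/I<s$. Proposition~\ref{prop:cut} yields $\depth M^{\otimes n}<s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
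We may assume $d\ge1$. Take $b$ as in Theorem~\ref{thm:main}, enlarged so that $b\ge d$.

A torsion-free module has positive depth, so for $s\le1$ the depth requirement on $M^{\otimes n}$ is automatic. Part (i) is then case (b) of Theorem~\ref{thm:main} with $t=0$. Part (ii) is case (b) with $t=1$, because torsion-free modules over a domain are first syzygies.

For (iii), suppose that the first $b$ tensor powers of $M$ are $t$-th syzygies. Then condition (a) holds, $M^{\otimes b}$ is torsion-free, and $\depth M^{\otimes b}\ge\min\{t,\depth R\}\ge s$. Hence $M$ is free.

If $R$ is normal and $d\le4$, then $s\le d-2\le\min\{2,d\}\le\depth R$. So (iv) follows from (iii) with $t=2$.
\end{proof}

\begin{remark}\label{rem:limits}
Conditions (a), (b) and (c) enter the proof only through \eqref{eq:hyp}. Over a regular ring, rigidity of Tor derives (c) from torsion-freeness of the tensor powers. Over a singular ring we do not know whether torsion-freeness of many tensor powers implies \eqref{eq:hyp}, even with $J$ replaced by a fixed power of itself. For instance, our results do not decide Question~\ref{q:main} for modules of depth one over a three-dimensional isolated singularity. When $s\ge2$, we also do not know whether the hypothesis $\depth M^{\otimes n}\ge s$ can be dropped.
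\end{remark}

\section{Explicit bounds and complete intersections}\label{sec:ci}

Huneke and Wiegand \cite[Theorem 3.1]{HW} proved that if a tensor product of two modules over a hypersurface is maximal Cohen--Macaulay and one factor has rank, then one factor is free. This fails over Gorenstein domains of dimension one, even for an ideal and its dual; see \cite{CGI,Ph}. The case $\fa=0$ of Proposition~\ref{prop:cut} gives a substitute for tensor powers over any Cohen--Macaulay ring.

\begin{proposition}\label{prop:MCM}
Let $R$ be a Cohen--Macaulay local ring of multiplicity $e$, and let $M$ be a module with rank. If $M^{\otimes n}$ is maximal Cohen--Macaulay for some $n\ge e$, then $M$ is free.
\end{proposition}

\begin{proof}
Put $d=\dim R$. If $d=0$, every module with rank is free, so let $d\ge1$. Passing to $R[X]_{\fm R[X]}$, we may assume that $k$ is infinite. A minimal reduction $\fq$ of $\fm$ is then a parameter ideal with $\length(R/\fq)=e$. If $M$ is not free, then $\dim R/I(M)<d$ by (\ref{ch:entries})(iii), and Proposition~\ref{prop:cut} with $\fa=0$ gives $\depth M^{\otimes n}<d$.
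\end{proof}

The exponents in Lemma~\ref{lem:summand} and Proposition~\ref{prop:MCM} cannot be lowered. Moreover, the integer $b$ of Theorem~\ref{thm:main} cannot be bounded in terms of $d$ and $s$. One example shows all of this.

\begin{example}
Let $e\ge2$, and put
\[
R=k[\![x_1,\dots,x_e]\!]/(x_ix_j\mid i\ne j)\qquad\text{and}\qquad M=\bigoplus_{i=1}^eR/(x_i).
\]
The ring $R$ is reduced, of dimension one and multiplicity $e$. The module $M$ is maximal Cohen--Macaulay of rank $e-1$, and $I(M)=\fm$ needs $e$ generators. For $n<e$, the power $M^{\otimes n}$ is a direct sum of modules $R/(x_{i_1},\dots,x_{i_n})$, each of which is a reduced ring of dimension one. So $M^{\otimes n}$ is maximal Cohen--Macaulay, although $M$ is not free.
\end{example}

Over complete intersections we can combine Proposition~\ref{prop:MCM} with a vanishing theorem. It is due to Dao for complete intersections in unramified regular local rings, and to Celikbas, Iyengar, Piepmeyer and Wiegand in general.

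\begin{theorem}[{\cite[Corollary 3.14]{CIPW1}}]\label{thm:CIPW}
Let $R$ be a complete intersection of codimension $c$. Suppose that $M$ and $N$ satisfy $(S_c)$, that $M\otimes_RN$ satisfies $(S_{c+1})$, and that $M$ is free at each prime of height at most $c$. Then $\Tor^R_i(M,N)=0$ for $i\ge1$, and
\[
\depth M+\depth N=\depth R+\depth(M\otimes_RN).
\]
\end{theorem}

The result is a counterpart of Theorem~\ref{thm:Miller} in every codimension, with no hypothesis on the singular locus.

\begin{theorem}\label{thm:ci}
Let $R$ be a complete intersection of dimension $d$, codimension $c$ and multiplicity $e$, and put $n=\max\{e,d-c\}$. If $M$ has rank and $M^{\otimes j}$ is a $(c+1)$-st syzygy for $1\le j\le n$, then $M$ is free.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete and $M\ne0$. Being torsion-free, $M$ then has positive rank. Let $\fp$ be a prime of height at most $c+1$. The module $(M^{\otimes e})_\fp$ is maximal Cohen--Macaulay over $R_\fp$, and the multiplicity of $R_\fp$ is at most $e$ by \cite[(40.1)]{Na}. So $M_\fp$ is free, by Proposition~\ref{prop:MCM}. This settles the case $d\le c+1$.

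Let $d\ge c+2$, and put $g=d-\depth M$. Theorem~\ref{thm:CIPW} applies to the pairs $M,M^{\otimes j}$ with $1\le j<n$, and by induction it gives
\[
\depth M^{\otimes j}=d-jg\quad\text{for } 1\le j\le n.
\]
Since $\depth M^{\otimes n}\ge c+1$, we have $ng\le d-c-1<n$, whence $g=0$. Thus $M^{\otimes e}$ is maximal Cohen--Macaulay, and Proposition~\ref{prop:MCM} shows that $M$ is free.
\end{proof}

\appendix
\section{Annihilating Tor beyond the codepth}\label{app}

We prove the statement in (\ref{ch:J}). Closely related results, for Ext in degrees greater than $d$ and for the Jacobian ideal, are in \cite{Wa} and \cite{IT2}.

Let $\ca^m(R)$ be the ideal of elements that kill $\Ext^i_R(M,N)$ for all $i\ge m$ and all finitely generated $M$ and $N$. The following theorem is due to Iyengar and Takahashi \cite{IT1} when $R$ contains a field. They derive it from strong generation of the module category, which Dey, Lank and Takahashi \cite{DLT} established for all quasi-excellent rings of finite dimension.

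\begin{theorem}[\cite{IT1,DLT}]\label{thm:ca}
If $R$ is a complete local ring, then $V(\ca^m(R))=\Sing R$ for some $m\ge1$.
\end{theorem}

\begin{proposition}
Let $R$ be a complete equidimensional local ring of dimension $d$. There is an ideal $J$ with $V(J)=\Sing R$ that satisfies \eqref{eq:J}.
\end{proposition}

\begin{proof}
Let $D$ be a dualizing complex for $R$, shifted so that $\Ext^i_R(M,D)$ is the Matlis dual of $\HH^{d-i}_\fm(M)$. Let $\ft$ be the ideal generated by all composites $R\to D\to R$ in the derived category of $R$.

We first show that $V(\ft)\subseteq\Sing R$. If $R_\fp$ is regular, then $D_\fp$ is a shift of $R_\fp$. The module $\HH^0(D)$ has full support because $R$ is equidimensional, so $D_\fp\cong R_\fp$. Morphisms between complexes with finitely generated total homology commute with localization. Hence $\ft R_\fp=R_\fp$, as desired. With $m$ as in Theorem~\ref{thm:ca}, put
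\[
J=\ft^m\ca^m(R),
\]
so that $V(J)=\Sing R$.

Fix $M\ne0$ and put $g=d-\depth M\ge0$. For $i>g$ we have $\Ext^i_R(M,D)=0$, and therefore
\begin{equation}\label{eq:t}
\ft\cdot\Ext^i_R(M,R)=0\quad\text{for } i>g.
\end{equation}
Let $\Omega$ be the $(m-1)$-st syzygy in a minimal free resolution of $M$. An element of $\ca^m(R)$ kills $\Ext^1_R(\Omega,N)$ for all $N$, so its action on $\Omega$ factors through a free module. It therefore kills $\Tor^R_i(M,L)$ for all $i\ge m$ and all modules $L$.

We show by descending induction on $i$, for $g<i\le m$, that $\ft^{m-i}\ca^m(R)$ kills $\Tor^R_i(M,L)$ for every $L$. The case $i=m$ was just treated. For $g<i<m$, embed $L$ in an injective module $E$. There is an exact sequence
\[
\Tor^R_{i+1}(M,E/L)\to\Tor^R_i(M,L)\to\Tor^R_i(M,E).
\]
The module on the right is isomorphic to $\Hom_R(\Ext^i_R(M,R),E)$, so it is killed by $\ft$, by \eqref{eq:t}. The module on the left is killed by $\ft^{m-i-1}\ca^m(R)$, by the induction hypothesis. This completes the induction, and it follows that $J$ kills $\Tor^R_i(M,L)$ for all $i>g$.
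\end{proof}

\end{document}
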